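\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Ocal}{\mathcal O}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ine}{Ine}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\id}{id}

\title[An elementary proof of non-finite generation]
{An elementary proof that a rational surface can have a discrete,
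non-finitely generated automorphism group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Dinh, Oguiso, Yu and Zhou found smooth complex projective rational
surfaces with discrete automorphism groups that are not finitely
generated. We give a short proof of their theorem, for the same
surfaces. A pencil of plane cubics takes the place of their K3 cover,
the differential at one point takes the place of higher jets, and a
comparison of two Picard numbers takes the place of the cubic
intersection form.
\end{abstract}
\maketitle

\section{Introduction}

Varieties are complex unless another field is named. This note gives an
elementary proof of a recent theorem of Dinh, Oguiso, Yu and Zhou
\cite{DOYZ} on automorphisms of rational surfaces.

Let $(x,y)$ be the standard coordinates on $\PP^1\times\PP^1$, and blow
up a grid of sixteen points:
\[
 T:=\Bl_{\{0,1,2,\infty\}\times\{0,1,3,\infty\}}(\PP^1\times\PP^1).
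\]
The eight lines of the grid become disjoint $(-4)$-curves on $T$. We
call their sum $B$. The component $\{y=\infty\}$ is called $C$, and $x$
serves as a coordinate on it.

\begin{theorem}[{\cite[Theorem~1.1]{DOYZ}}]\label{thm:main}
Let $q$ be any point of $C$ whose coordinate $x(q)\in\CC$ is
transcendental, and put $X_q:=\Bl_qT$. Then the identity component
$\Aut^0(X_q)$ is trivial, and $\Aut(X_q)$ is not finitely generated.
\end{theorem}

Throughout, $\Aut(T,C)$ is the stabilizer of $C$ in $\Aut(T)$, and the
inertia group $\Ine(T,C)$ is the kernel of the restriction map
$\Aut(T,C)\to\Aut(C)$.

\medskip
\noindent\textbf{Outline of the proof.}
In Section~\ref{sec:prelim}, pencils of plane cubics give involutions
of $T$ that act on $C$ by
\[
 x\longmapsto 1/x,\qquad x\longmapsto 4/x,\qquad x\longmapsto 1-x.
\]
In Section~\ref{sec:inertia}, we let $\Ine(T,C)$ act on the tangent
plane of $T$ at the point $x=0$ of $C$. A subgroup of index at most two
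acts by shears. The shear coefficients form a nonzero additive group
$\Lambda\subset\CC$ with $64\Lambda=\Lambda$, so $\Ine(T,C)$ is not
finitely generated.

In Section~\ref{sec:family}, we let the center of the last blowup run
over $C$. The exceptional curves sweep out a surface of Picard number
$2$, which cannot map onto $T$, of Picard number $18$. This forces
automorphisms of the family to preserve those curves. In
Section~\ref{sec:proof}, we show that a finitely generated $\Aut(X_q)$
would act on the whole family, and would therefore equal $\Ine(T,C)$.

\medskip
\noindent\textbf{Brief history and current status.}
Mazur \cite{Ma} asked whether $\Aut(V)/\Aut^0(V)$ is finitely generated
for all smooth projective $V$. Lesieutre \cite{Le} found a
counterexample of dimension six, and Dinh and Oguiso \cite{DO} found one
birational to a K3 surface. For rational surfaces, Lesieutre
\cite[Remark~3]{Le} proposed to blow up a very general point of a curve
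with a large inertia group. He left open how to prove that this group is
not finitely generated, and how to control new automorphisms of the
blowup. Both difficulties were overcome in \cite{DOYZ}, using a surface
from the study of real forms in \cite{DOY}. We know of no other proof of
Theorem~\ref{thm:main}.

\medskip
\noindent\textbf{Relation to the original proof.}
We keep the plan of \cite{DOYZ}: first the inertia group, then the
complete family. Lemma~\ref{lem:rational} and the argument with a finite
set of bad parameters in Section~\ref{sec:proof} come from that paper,
and we reprove them. The simplifications are as follows.
\begin{enumerate}
\item No K3 surface appears. The proof in \cite{DOYZ} uses the Kummer
surface of two non-isogenous elliptic curves, results of \cite{DO,DOY}
on its automorphisms, an inertia element from \cite{Og19}, and the
finiteness of the canonical representation. Here
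Lemmas~\ref{lem:form} and~\ref{lem:involutions} suffice.
\item No higher jets appear. On the K3 cover, a symplectic inertia
element has trivial differential along the curve, so \cite{DOYZ} studies
leading jets of unspecified order and their finite differences. We
observe that on $T$ the differential is already nontrivial
(Lemma~\ref{lem:shear}).
\item No intersection number on a threefold is computed
(Lemma~\ref{lem:family}). We also need neither the descent of
automorphisms of the family to $C\times T$ nor a field isomorphism
$\overline{\CC(t)}\simeq\CC$.
\end{enumerate}

Several of our tools have precedents in \cite{Le}: involutions from a
pencil spanned by two triples of lines, the conjugation of a unipotent
matrix by a dilation, and the control of automorphisms of a blowup
through the absence of certain morphisms (there, from projective
spaces). Our pencil is the one underlying Inose's pencil on the Kummer
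surface \cite{KS}, which is also used in \cite{DO,DOY,DOYZ}. In
Lemma~\ref{lem:form}, the invariance of $B$ is as in
\cite[Lemma~2.1]{DOY}, and the volume argument is the classical one for
pluricanonical forms \cite[\S14]{Ue}. Only textbook facts are used below
without proof.

\section{Preliminaries}\label{sec:prelim}

This section contains two restrictions on automorphisms, followed by the
construction of the involutions. Fix $q$ as in Theorem~\ref{thm:main}
and put $\tau:=x(q)$.

\begin{lemma}\label{lem:rational}
Let $(V,k)$ be $(T,\QQ)$ or $(X_q,\QQ(\tau))$. Then $\Aut(V)$ acts
faithfully on $\Pic(V)$, and every automorphism of $V$ is defined
over $k$.
\end{lemma}

\begin{proof}
The surface $V$ is a blowup of $\PP^1\times\PP^1$ at distinct
$k$-rational points. An automorphism acting trivially on $\Pic(V)$
preserves each exceptional curve, as these have negative
self-intersection. It thus comes from a pair of M\"obius maps, each with
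four fixed points, and is the identity.

Now let $f\in\Aut(V)$ and $\sigma\in\Aut(\CC/k)$. Since $\Pic(V)$ is
generated by curves defined over $k$, the conjugate $f^\sigma$ acts on
it as $f$ does. Hence $f^\sigma=f$. The fixed field of $\Aut(\CC/k)$ is
$k$, so $f$ is defined over $k$.
\end{proof}

\begin{lemma}\label{lem:form}
There is a homomorphism $\varepsilon:\Aut(T)\to\{\pm1\}$ with the
following property. If $f\in\Aut(T,C)$ fixes $c\in C$, and $df_c$ acts
by $\lambda$ on the tangent line of $C$ and by $\nu$ on the normal line,
then $\lambda^2\nu=\varepsilon(f)$.
\end{lemma}

\begin{proof}
The rational bicanonical form
\[
 \Omega:=\frac{(dx\wedge dy)^{\otimes2}}{x(x-1)(x-2)\,y(y-1)(y-3)}
\]
on $\PP^1\times\PP^1$ has simple poles on the eight grid lines, and no
other zeros or poles. Two of these lines pass through each grid point,
so the divisor of $\Omega$ on $T$ is $-B$. Let $f\in\Aut(T)$. The
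effective divisor $f^*B\sim-2K_T\sim B$ has degree $-4$ on each
component of $B$. It therefore contains $B$, and so equals $B$. Thus
$f^*\Omega=\varepsilon(f)\Omega$ for a constant $\varepsilon(f)$, which
is rational by Lemma~\ref{lem:rational}. The measure $|\Omega|$ has
total mass
\[
 \int_\CC\frac{|dx|^2}{|x(x-1)(x-2)|}\cdot
 \int_\CC\frac{|dy|^2}{|y(y-1)(y-3)|}<\infty .
\]
Pullback by $f$ preserves total mass, so $|\varepsilon(f)|=1$ and
$\varepsilon(f)=\pm1$.

In local coordinates $(z,w)$ at $c$ with $C=\{w=0\}$, the form $\Omega$
is a unit times $(dz\wedge dw)^{\otimes2}/w$. Hence the value of
$f^*\Omega/\Omega$ at $c$ is $(\lambda\nu)^2/\nu$.
\end{proof}

We now describe $T$ as a blowup of an elliptic surface. Let
$x_1,x_2,x_3,x_4$ be the points $0,1,2,\infty$ in any order. Choose a
coordinate $u$ on the first factor $\PP^1$ with $u(x_4)=\infty$, write
$u_i:=u(x_i)$, and put
\[
 A(u):=(u-u_1)(u-u_2)(u-u_3),\qquad R(y):=y(y-1)(y-3).
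\]
Complete the $(u,y)$-plane to $\PP^2$. The cubic $A=0$ consists of three
lines $\ell_i=\{u=u_i\}$ through a point $O$ at infinity. The cubic
$R=0$ consists of three lines through another point $O'$ at infinity.
The two cubics meet transversally at the nine points $(u_i,j)$ with
$i\in\{1,2,3\}$ and $j\in\{0,1,3\}$. Let $W$ be the blowup of these
points, with exceptional curves $e_{ij}$. Then
\[
 A/R:W\longrightarrow\PP^1
\]
is an elliptic fibration, and the $e_{ij}$ are sections. The fibers are
anticanonical, so they contain no $(-1)$-curve.

Put $W':=\Bl_{O,O'}W$. Recall that
$\Bl_{O,O'}\PP^2=\Bl_{(\infty,\infty)}(\PP^1\times\PP^1)$ in the
coordinates $(u,y)$, the curves over $O$ and $O'$ being $\{y=\infty\}$
and $\{u=\infty\}$. So $W'$ is the blowup of $\PP^1\times\PP^1$ at ten
grid points. The other six grid points are those where the curves over
$O$ and $O'$ meet the six lines, and blowing them up gives $T$. We keep
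the names of curves when passing between these surfaces. In particular,
$C$ is the curve over $O$, and on $W'$ it meets $\ell_i$ at $x_i$.

\begin{lemma}\label{lem:involutions}
For $j=0,1$, there is an involution $\iota_j$ of $W'$ that preserves the
function $A/R$, exchanges $e_{1j}$ with $e_{20}$, and exchanges $\ell_1$
with $\ell_2$. It lifts to an element of $\Aut(T,C)$, and
$\iota_j|_C$ is the M\"obius map that exchanges $x_1,x_2$ and
fixes $x_3$.
\end{lemma}

\begin{proof}
If an elliptic fibration on a smooth projective surface has no
$(-1)$-curve in its fibers, then every automorphism of the generic fiber
extends to the surface. This is the uniqueness of the minimal model
\cite[\S9.3]{Liu}. Apply it to the involution
$z\mapsto e_{1j}+e_{20}-z$ of the generic fiber of $W$.

The resulting automorphism of $W$ preserves each fiber, hence each of
the two triples of lines. So it fixes $O$ and $O'$ and lifts to $W'$,
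preserving $C$. There it permutes the six remaining grid points, so it
lifts to $T$. Since it exchanges the sections $e_{1j}$ and $e_{20}$, it
exchanges the lines $\ell_1$ and $\ell_2$ that they meet, and it
preserves $\ell_3$. This gives its action on $x_1,x_2,x_3$.
\end{proof}

\begin{lemma}\label{lem:orbits}
Some $a\in\Aut(T,C)$ acts on $C$ by $x\mapsto4x$. Every orbit of
$\Aut(T,C)$ in $C$ is infinite.
\end{lemma}

\begin{proof}
For $(x_1,x_2,x_3)=(0,\infty,1)$, $(0,\infty,2)$ and $(0,1,\infty)$,
Lemma~\ref{lem:involutions} gives the maps $1/x$, $4/x$ and $1-x$ on
$C$. The first two compose to $4x$, under which all points except $0$
and $\infty$ have infinite orbit. Finally, $1/x$ sends $\infty$ to $0$,
and $1-x$ sends $0$ to $1$.
\end{proof}

\section{The inertia group}\label{sec:inertia}

Our goal here is Proposition~\ref{prop:inertia}. We work with
\[
 K:=\Ine(T,C)\cap\ker\varepsilon,
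\]
which is normal in $\Aut(T,C)$ and has index at most two in $\Ine(T,C)$.

\begin{lemma}\label{lem:shear}
There is an element $h\in K$ such that $dh_c\ne\id$ for all but finitely
many $c\in C$.
\end{lemma}

\begin{proof}
Fix any order $x_1,\dots,x_4$ and put $h:=\iota_1\circ\iota_0$. The two
involutions agree on $C$, so $h\in\Ine(T,C)$. Moreover,
$h(\ell_1)=\ell_1$ and $h(e_{10})=e_{11}$.

We compute on $W'$, which agrees with $T$ near all but three points of
$C$. There $u$ and $w:=1/y$ are local coordinates along
$C\setminus\{x_4\}$. By Lemma~\ref{lem:form}, $h$ acts on the normal
bundle of $C$ by $\varepsilon(h)=\pm1$. Hence
\begin{equation}\label{eq:expansion}
 h^*u=u+\alpha(u)w+O(w^2),\qquad
 h^*y=\varepsilon(h)\,y+\beta(u)+O(w),
\end{equation}
where $\alpha$ and $\beta$ are regular on the affine $u$-line. Since $h$
preserves $A/R$, we have
\[
 \frac{A(h^*u)}{A(u)}=\frac{R(h^*y)}{R(y)}.
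\]
Expand both sides in $w$, for general $u$. The constant terms give
$1=\varepsilon(h)^3$, so $h\in K$. The linear terms then give
\[
 \alpha(u)\,A'(u)/A(u)=3\beta(u).
\]
The restriction of $h$ to $\ell_1$ is a M\"obius map in $y$, so by
\eqref{eq:expansion} it is $y\mapsto y+\beta(u_1)$. It sends $0$ to $1$
because $h(e_{10})=e_{11}$. Thus $\beta(u_1)=1$, and $\alpha$ is not
identically zero. Wherever $\alpha\neq0$, the differential of $h$ is not
the identity.
\end{proof}

\begin{proposition}\label{prop:inertia}
Neither $K$ nor $\Ine(T,C)$ is finitely generated.
\end{proposition}

\begin{proof}
Let $P\in C$ be the point $x=0$, and let $a$ be as in
Lemma~\ref{lem:orbits}. Choose a basis of the tangent plane of $T$ at
$P$ whose first vector is tangent to $C$. By Lemma~\ref{lem:form},
\[
 df_P=\begin{pmatrix}1&J(f)\\0&1\end{pmatrix}\quad(f\in K),
 \qquad
 da_P=\begin{pmatrix}4&*\\0&\pm1/16\end{pmatrix}.
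\]
This defines a homomorphism $J:K\to(\CC,+)$ with
$J(afa^{-1})=\pm64\,J(f)$. As $aKa^{-1}=K$, its image $\Lambda$
satisfies $64\Lambda=\Lambda$.

Let $h$ be as in Lemma~\ref{lem:shear}. The orbit of $P$ is infinite, so
$dh_{n(P)}\ne\id$ for some $n\in\Aut(T,C)$. Then $J(n^{-1}hn)\ne0$, and
$\Lambda\ne0$. A nonzero finitely generated subgroup of $\CC$ is free
abelian, so it cannot satisfy $64\Lambda=\Lambda$. Hence $\Lambda$ is
not finitely generated, and neither is $K$. Finite generation passes to
subgroups of finite index, so the same holds for $\Ine(T,C)$.
\end{proof}

\section{The complete family}\label{sec:family}

As in \cite{DOYZ}, let $Y$ be the blowup of $C\times T$ along the curve
$\Delta:=\{(c,c)\mid c\in C\}$. Write $\Ecal$ for the exceptional
divisor, and
\[
 p:Y\longrightarrow C,\qquad \pi:Y\longrightarrow T
\]
for the projections. The fiber $p^{-1}(c)$ is $X_c:=\Bl_cT$. On it,
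$\pi$ is the contraction of the exceptional curve $E_c:=\Ecal\cap X_c$.

\begin{lemma}\label{lem:family}
If $g\in\Aut(Y)$ and $p\circ g=p$, then $g(E_c)=E_c$ for all $c\in C$.
\end{lemma}

\begin{proof}
The normal bundle of $\Delta$ is the restriction to $C$ of the tangent
bundle of $T$. It has the subbundle $\Ocal(2)$ tangent to $C$, with
quotient $\Ocal(-4)$, and it splits since $H^1(\PP^1,\Ocal(6))=0$. So
$\Ecal$ is the Hirzebruch surface $\mathbb F_6$, ruled by the
curves $E_c$.

The morphism $\psi:=\pi\circ g|_\Ecal:\Ecal\to T$ is not surjective.
Otherwise $\psi^*$ would embed $\Pic(T)$, of rank $18$, in
$\Pic(\Ecal)$, of rank $2$. Hence, for $H$ ample on $T$, the nef class
$\psi^*H$ has square zero. The nef cone of $\mathbb F_6$ is spanned by
the fiber $E_c$ and a section of square $6$, so its only classes of
square zero are the multiples of $E_c$. Therefore $\psi^*H\cdot E_c=0$,
which means that $\pi$ contracts the curve $g(E_c)\subset X_c$. The only
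such curve is $E_c$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Put $G:=\Aut(X_q)$. We first let $G$ act birationally on $Y$. The
morphism $p:Y\to C$ has an evident model over $\QQ$. Since $\tau$ is
transcendental, $x\mapsto\tau$ identifies the function field $\QQ(x)$ of
the base with $\QQ(\tau)$. The generic fiber then becomes the model of
$X_q$ over $\QQ(\tau)$, whose automorphism group is $G$ by
Lemma~\ref{lem:rational}.

Thus $G$ is the group of all birational self-maps of $Y$ over $C$ that
are defined over $\QQ$ and are biregular over a nonempty Zariski open
subset of $C$. Concretely, one writes an automorphism of $X_q$ with
coefficients in $\QQ(\tau)$ and lets $\tau$ vary. Restriction to the
fiber over $q$ recovers the automorphism. For $g\in G$, let $\Sigma(g)$
be the finite complement of the largest open subset $U\subset C$ such
that $g$ is an automorphism of $p^{-1}(U)$.

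\begin{proof}[Proof of Theorem~\ref{thm:main}]
The connected group $\Aut^0(X_q)$ acts trivially on the lattice
$\Pic(X_q)$, so it is trivial by Lemma~\ref{lem:rational}.

Suppose that $g_1,\dots,g_r$ generate $G$. Every word in the
$g_i^{\pm1}$ is biregular over any open set over which all the $g_i$
are. Hence
\[
 \Sigma:=\bigcup_{g\in G}\Sigma(g)=\Sigma(g_1)\cup\dots\cup\Sigma(g_r)
\]
is finite. Let $n\in\Aut(T,C)$. The automorphism $n|_C\times n$ of
$C\times T$ preserves $\Delta$, so it lifts to $\tilde n\in\Aut(Y)$.
This lift permutes the fibers of $p$ and is defined over $\QQ$ by
Lemma~\ref{lem:rational}. It therefore normalizes $G$, and
$\Sigma(\tilde ng\tilde n^{-1})=n(\Sigma(g))$. So the finite set
$\Sigma$ is invariant under $\Aut(T,C)$. By Lemma~\ref{lem:orbits}, it
is empty.

Every $g\in G$ is now an automorphism of $Y$ over $C$. By
Lemma~\ref{lem:family}, it preserves $E_q$, so its action on $X_q$ is
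the lift of some $f\in\Aut(T)$ with $f(q)=q$. Being defined over $\QQ$,
the map $f$ also fixes every $\Aut(\CC/\QQ)$-conjugate of $q$. These are
infinitely many points of $C$, so $f\in\Ine(T,C)$. Conversely, every
element of $\Ine(T,C)$ fixes $q$ and lifts to $X_q$. Thus
$G\simeq\Ine(T,C)$, which is not finitely generated by
Proposition~\ref{prop:inertia}. This contradiction proves the theorem.
\end{proof}

\begin{remark}
As in \cite{DOYZ}, the isomorphism $G\simeq\Ine(T,C)$ is obtained only
within the argument by contradiction. We do not decide whether every
automorphism of $X_q$ comes from $T$.
\end{remark}

\end{document}
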